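\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}

\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}

\begin{document}

\title{On the regularity of surfaces in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^r$, $r\ge4$, be a nondegenerate normal surface of degree $d$ over an algebraically closed field of characteristic $p>0$. We prove that $\reg X\le d-r+4$, which is one more than the Eisenbud--Goto bound. In particular $\reg X\le d$. For smooth $X$ we prove the sharp bound $\reg X\le d-r+3$ whenever $p\nmid d-r+3$, or $X$ is not linearly normal, or $H^1\OO_X=0$.
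\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X\subset\PP^r_k$, $r\ge4$, be a nondegenerate integral surface of degree $d$. Its Castelnuovo--Mumford regularity $\reg X$ is the least $m$ such that $H^i\mathscr I_X(m-i)=0$ for all $i>0$. We are concerned with bounding $\reg X$ in terms of $d$. For surfaces, the conjecture of Eisenbud and Goto \cite{EG} predicts that $\reg X\le d-r+3$. A weaker form of the problem, discussed for smooth varieties in the introduction of \cite{K1}, asks whether $\reg X\le d$.

In characteristic $0$ the conjecture was proved for smooth surfaces by Lazarsfeld \cite{L}, after work of Pinkham \cite{P}. Niu \cite{N} extended it to normal surfaces with rational, Gorenstein elliptic or log canonical singularities. It fails for arbitrary singular varieties \cite{MP}, already for surfaces in $\PP^4$ \cite{HK}. In characteristic $p$ it holds for curves \cite{GLP}, but for smooth surfaces the best general bound we know of is $\reg X\le9(d-1)+1$ (see \cite[\S3]{Ch}). Indeed, both inputs of Lazarsfeld's proof are missing. Kodaira vanishing is not available \cite{Ray}, and a general projection to $\PP^3$ can have arbitrarily long collinear fibres (Example~\ref{ex:long}).

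We use Lazarsfeld's projection without these inputs, and we obtain:
\begin{enumerate}
\item $\reg X\le d-r+4$ for every normal surface (Theorem~\ref{T:normal});
\item $\reg X\le d-r+3$ for a smooth surface, if $p\nmid d-r+3$, or $X$ is not linearly normal, or $H^1\OO_X=0$ (Theorem~\ref{T:smooth}).
\end{enumerate}
So the weak problem has a positive answer for all normal surfaces (Corollary~\ref{C}). Example~\ref{ex:sharp} shows that the bound in (2) is attained. For a linearly normal smooth surface with $H^1\OO_X\ne0$ and $p\mid d-r+3$ we miss the conjectured bound by one, and we do not know whether it holds.

To replace Kodaira vanishing we pull back along the trace of Frobenius. The remaining obstruction yields a rational section with few poles on a hyperplane section, which is excluded in Section~2. The long fibres are controlled by a Brian\c con--Skoda theorem for Fitting ideals, proved in Section~3.

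\section{Nodal projections of curves}

Let $C\subset\PP^{r-1}$ be a smooth connected nondegenerate curve of degree $d$ and genus $g$, defined over an algebraically closed field $k_0\subset k$. Enlarging $k$ does not affect our statements. So we can take coordinates $x_1,x_2,x_3,z_1,\dots,z_{r-3}$ whose coefficients are algebraically independent over $k_0$. Let $K$ be the field that these coefficients generate over $k_0$, and put $z=z_1$.

By \cite[IV.3.5 and IV.3.10]{H} the map $(x_1:x_2:x_3:z)$ embeds $C$ as a curve $C'\subset\PP^3$, and the projection from $o=(0:0:0:1)$ maps $C'$ birationally onto a nodal curve $\overline C$ in a plane $P$. Let $D\subset C$ be the reduced divisor lying over the nodes. Then:
\[
\omega_C\cong\OO_C(d-3)(-D),\qquad \deg D=d(d-3)-2(g-1).
\]
For $a\in D$ we denote by $a'$ the other point over the same node. Values of sections at $a$ and $a'$ are compared by trivializing $\OO_P(1)$ at the node; thus $z(a)\ne z(a')$. The points of $D$ are conjugate over $K$, because the variety of all $(a,a',x_1,x_2,x_3)$ with $a\ne a'$ and with $x(a),x(a')$ proportional is irreducible.

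The curve $C$ is not strange \cite[IV.3.9]{H}, so its general hyperplane section $\widetilde\Gamma$ is in linear general position \cite{Ra}. Hence Castelnuovo's inequalities hold for the Hilbert function of $\widetilde\Gamma$:
\begin{equation}\label{eq:cast}
g\le\sum_{i\ge1}\bigl(d-H_{\widetilde\Gamma}(i)\bigr),\qquad H_{\widetilde\Gamma}(i)\ge\min\{d,\ i(r-2)+1\}.
\end{equation}

\begin{lemma}\label{L:num}
If $g>d$, then $d\ge2r-3$, $4g<d(d-2r+6)$ and
\[
\deg D>2(g-1)+(2r-9)d\ge(g-1)+(r-4)d.
\]
\end{lemma}
\begin{proof}
Put $n=r-2$. By \eqref{eq:cast} we have $g\le\sum_{i\ge1}\max\{0,d-1-in\}$, so $g>d$ forces $d\ge2n+1$. If the sum has $l$ nonzero terms, it equals $l(d-1-\frac n2)-\frac n2l^2$, which is at most $\frac1{2n}(d-1-\frac n2)^2$. Since $(n-2)(d-2n-1)\ge0$, we have $\frac2n(d-1-\frac n2)\le d-2n+2$. Therefore $4g<d(d-2r+6)$. The other inequalities follow from the formula for $\deg D$ and from $g-1\ge d$.
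\end{proof}

We need the following result, which is valid in every characteristic.

\begin{theorem}[Bonacini \cite{B}]\label{T:B}
The general curve of minimal degree through the general plane section of an integral curve in $\PP^3$ is irreducible.
\end{theorem}

The next proof combines the vector bundle method for pencils on plane curves (see \cite{L2}) with a genus estimate of Halphen type (see \cite{Ha}).

\begin{proposition}\label{P:poles}
Suppose that $g>d$ and that $C'$ lies on no quadric. Let $\psi$ be a rational section of $\OO_C(1)$, regular on $D$, such that $\psi(a)=z(a')-z(a)$ for all $a\in D$. Then its polar divisor $Z$ satisfies:
\[
\deg Z>g-1-d+2(r-4).
\]
\end{proposition}
\begin{proof}
Assume the contrary. The sections $\alpha=2z+\psi$ and $\beta=z(z+\psi)$ take the values $z(a)+z(a')$ and $z(a)z(a')$ at $a\in D$. So they descend to sections of $\OO_{\overline C}(1)(Z)$ and $\OO_{\overline C}(2)(Z)$. They satisfy $z^2-\alpha z+\beta=0$.

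Since $\alpha$ has polar divisor $Z$, the map $(1,\alpha)\colon\OO_P(d)\oplus\OO_P(d-1)\to\OO_{\overline C}(d)(Z)$ is surjective. Its kernel is a bundle $\mathscr V$ of rank $2$ with:
\[
0\to\OO_P\to\mathscr V\to\mathscr I_Z(d-1)\to0.
\]
By Lemma~\ref{L:num} we have $4c_2(\mathscr V)=4\deg Z<d(d-6)<c_1(\mathscr V)^2$. So $\mathscr V$ is unstable by Schwarzenberger's inequality, which follows from Riemann--Roch in any characteristic. Let $\OO_P(d-1-u)$ be its maximal destabilizing subsheaf. Then $2u<d-1$, and we get a nonzero form $s_0$ of degree $u$ vanishing on $Z$. As $c_2(\mathscr V(u+1-d))\ge0$, we also get:
\begin{equation}\label{eq:u}
u(d-1-u)\le\deg Z.
\end{equation}
The sections $s_0\alpha$ and $s_0\beta$ are regular on $\overline C$, so they extend to forms $s_1,s_2$ on $P$. The form $\Phi=s_0z^2-s_1z+s_2$ has degree $u+2$ and vanishes on $C'$.

Let $\Gamma$ be the section of $C'$ by a general plane through $o$. It is a general plane section, because $o$ is generic with respect to $C'$. By Theorem~\ref{T:B} there is an integral curve $\Theta\supset\Gamma$ of minimal degree $\sigma\ge2$. Let $\tau\ge\sigma$ be the least degree of a curve that contains $\Gamma$ but not $\Theta$.

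We claim that $u+2\ge\tau$. Otherwise $\Theta$ divides the restriction of $\Phi$, and $\sigma<\tau$. So $\Theta$ is determined by the plane, and $o\notin\Theta$ by genericity. Its equation is then monic of degree $\sigma$ in $z$. Hence $\sigma=2$ and $\Phi$ restricts to $s_0\Theta$. Thus $s_0$ divides $s_1$ and $s_2$ on a general line of $P$, and so it divides them on $P$. Then $\Phi/s_0$ is a quadric containing $C'$, against the hypothesis.

Let $h_i$ be the first difference of $H_\Gamma$, and let $h_i^0$ be that of a complete intersection of type $(\sigma,\tau)$ containing $\Gamma$. Then $h_i\le h_i^0$, with equality for $i<\tau$. The sequence $h^0$ has sum $\sigma\tau$ and is symmetric about $(\sigma+\tau-2)/2$. So:
\[
\tau d-\sum_i ih_i=\sum_i(\tau-i)h_i\ge\sum_i(\tau-i)h_i^0=\frac{\sigma\tau(\tau-\sigma+2)}2\ge\tau^2.
\]
Let $\widetilde\Gamma\subset C$ correspond to $\Gamma$. The difference $H_{\widetilde\Gamma}(i)-H_\Gamma(i)$ is never negative, and it equals $r-4$ for $i=1$. It is at least $r-4$ for $i=2$ as well, because $H_{\widetilde\Gamma}(2)\ge2r-3$ and $H_\Gamma(2)\le6$. Therefore \eqref{eq:cast} gives $g\le\sum ih_i-d+1-2(r-4)$, and we obtain:
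\[
\deg Z\le(\tau-2)d-\tau^2.
\]
But $\tau-2\le u<(d-1)/2$, so \eqref{eq:u} gives $\deg Z\ge(\tau-2)d-(\tau-1)(\tau-2)$. This is a contradiction.
\end{proof}

\section{Fitting ideals and Frobenius powers}

From now on $\OO=\OO_{\PP^3}$. We write $F$ for the absolute Frobenius morphism, $q$ for a power of $p$ and $F_q$ for the corresponding iterate of $F$. For an ideal $\fc$, the ideal $\fc^{[q]}$ is generated by the $q$-th powers of its elements.

The first result is an algebraic relative of Skoda's division theorem for morphisms of bundles \cite{Sk}. The use of a complex that becomes exact on a blow-up comes from \cite{LT}; see also \cite{MMRS}.

\begin{proposition}\label{P:BS}
Let $(R,\fm)$ be the local ring of a closed point of $\PP^3$, let $T\ne0$ be an $R$-module of finite length and let $\fc=\Fitt_0T$. Let $\rho\colon Y\to\operatorname{Spec}R$ be the normalized blow-up of an $\fm$-primary ideal. Suppose that $\fc\OO_Y=\OO_Y(-A)$ and $(\Fitt_1T)\OO_Y=\OO_Y(-A+B)$ for Cartier divisors $A,B$. Then there is an integer $N$ such that for all $q$:
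\[
\fm^N\cdot H^0\OO_Y(-q(A+2B))\subset\fc^{[q]}.
\]
\end{proposition}
\begin{proof}
Let $\varphi\colon R^m\to R^n$ be a presentation of $T$. Let $\mathbf K$ be the part in degrees $0,\dots,3$ of its Eagon--Northcott complex:
\[
\mathbf K_0=\Lambda^nR^n=R,\qquad \mathbf K_i=\Lambda^{n+i-1}R^m\otimes(\operatorname{Sym}^{i-1}R^n)^\vee\quad(i=1,2,3).
\]
Then $H_0(F_q^*\mathbf K)=R/\fc^{[q]}$.

The divisor $B$ is effective. By Cramer's rule the image $\mathscr J$ of $\rho^*\varphi$ is locally free, with $\Lambda^n\mathscr J=\OO_Y(-A)$ and $\OO_Y(-B)^n\subset\mathscr J$. Form $\mathbf K'$ in the same way from the surjection $\OO_Y^m\to\mathscr J$. It is a truncation of a locally split exact complex. As $\mathscr J^\vee\subset\OO_Y(B)^n$, there is an inclusion of complexes $\mathbf K'(-2B)\subset\rho^*\mathbf K$. In degree $0$ it is $\OO_Y(-A-2B)\subset\OO_Y$.

The complex $F_q^*(\mathbf K'(-2B))$ has homology only in degree $3$, and the fibres of $\rho$ have dimension at most $2$. So its hypercohomology $\mathbb H^0$ vanishes. Consequently every element of $H^0\OO_Y(-q(A+2B))$ is sent to zero by:
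\[
R/\fc^{[q]}\longrightarrow\mathbb H^0(Y,\rho^*F_q^*\mathbf K)=H^0(F_q^*\mathbf K\otimes\mathbf R\rho_*\OO_Y).
\]
The kernel of this map is a quotient of $H^{-1}(F_q^*\mathbf K\otimes\Delta)$, where $\Delta$ is the cone of $R\to\mathbf R\rho_*\OO_Y$. The cohomology of $\Delta$ consists of the finite length modules $H^1\OO_Y$ and $H^2\OO_Y$. The product of their annihilators kills the kernel, and it does not depend on $q$.
\end{proof}

We pass to global statements by a standard Frobenius argument; compare \cite{MS}.

\begin{proposition}\label{P:global}
Let $\fa,\fc\subset\OO$ be ideals of finite colength, with $\fa(b)$ globally generated. Suppose that there are $\theta>0$ and $N$ such that $\fa^{\lceil\theta q\rceil+N}\subset\fc^{[q]}$ for all $q$. Then $H^1\fc(t)=0$ for $t+4>\theta b$.
\end{proposition}
\begin{proof}
Let $\Sigma=V(\fa)$. By duality $H^1\fc(t)$ is dual to the space of local cohomology classes $\nu\in H^3_\Sigma\OO(-t-4)$ that are killed by $\fc$ and map to zero in $H^3\OO(-t-4)$. Suppose that there is such a class $\nu\ne0$. Then $F_q^*\nu$ is killed by $\fc^{[q]}$, and it is nonzero because $\PP^3$ is smooth.

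Let $l$ be maximal with $\fa^lF_q^*\nu\ne0$, so that $l\le\theta q+N$. Choose a product $f$ of $l$ sections of $\fa(b)$ with $fF_q^*\nu\ne0$. This class is killed by $\fa$ and maps to zero in global cohomology. So $H^1\fa(q(t+4)-lb-4)\ne0$. The twist tends to infinity with $q$, which contradicts Serre vanishing.
\end{proof}

\begin{lemma}\label{L:der}
Let $\fa\subset\fc\subset\OO$ be ideals of finite colength such that all local derivations map $\fa$ into $\fc$. If $H^1\fa(t+1)=0$ and $p\nmid t+4$, then $H^1\fc(t)=0$.
\end{lemma}
\begin{proof}
Let $x_0,\dots,x_3$ be coordinates, and let $s$ be a section of $\OO(t)$ near $V(\fa)$. There are forms $f_i$ of degree $t+1$ with $f_i\equiv x_is$ modulo $\fa$. By Euler's formula $\sum\partial f_i/\partial x_i\equiv(t+4)s$ modulo $\fc$. So $H^0\OO(t)\to H^0(\OO/\fc)(t)$ is surjective.
\end{proof}

\section{Projection to $\PP^3$}

We begin with a general fact, in which the sheaf is allowed to have torsion.

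\begin{lemma}\label{L:ext}
If $\mathscr F$ is a $0$-regular coherent sheaf on $\PP^3$, then $H^1(\Lambda^i\mathscr F)(t)=0$ for all $i\ge1$ and $t\ge-1$.
\end{lemma}
\begin{proof}
There is an exact sequence $L_2\to L_1\to L_0\to\mathscr F\to0$ with $L_j$ a sum of copies of $\OO(-j)$. It induces a complex:
\[
(\Lambda^{i-1}L_0\otimes L_2)\oplus(\Lambda^{i-2}L_0\otimes\mathrm D^2L_1)\to\Lambda^{i-1}L_0\otimes L_1\xrightarrow{\ \delta\ }\Lambda^iL_0,
\]
where $\mathrm D^2$ is the divided square. The cokernel of $\delta$ is $\Lambda^i\mathscr F$, so $H^1(\Lambda^i\mathscr F)(t)$ embeds in $H^3(\ker\delta)(t)$. The complex is exact at the generic point of $\PP^3$. So the last group is a quotient of a sum of copies of $H^3\OO(t-2)=0$.
\end{proof}

Let $X\subset\PP^r$ be an integral nondegenerate normal surface of degree $d$, and put:
\[
b=d-r+1\ge0.
\]
Let $C=X\cap\{x_0=0\}$ be a general hyperplane section, which is smooth. We take $X$ and $x_0$ to be defined over $k_0$, and we use the coordinates and the notation of Section~2. The map $\pi=(x_0:\dots:x_3)\colon X\to\PP^3$ is finite, and $\pi^{-1}(P)=C$ for $P=\{x_0=0\}$. For a sheaf $\mathscr F$ on $X$ or on $\PP^3$ we write $\mathscr F_C$ for its pullback to $C$.

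For $j\ge1$ consider, as in \cite{L} and \cite{K2}, the map:
\[
\mathscr A_j=\bigoplus_{|\mu|\le j}\OO(-|\mu|)\,\mathbf z^\mu\longrightarrow\pi_*\OO_X,\qquad\mathbf z^\mu\mapsto z_1^{\mu_1}\cdots z_{r-3}^{\mu_{r-3}}.
\]
Let $\mathscr E_j$, $\mathscr B_j$ and $\mathscr T_j$ be its kernel, image and cokernel, and let $\fa_j=\Fitt_0\mathscr T_j$. The fibres of $\pi$ over $P$ consist of at most two reduced points. So the support of $\mathscr T_j$ misses $P$ and is finite. Moreover $\fa_j\subset\fa_{j+1}$, and $\mathscr T_j=0$ for $j\gg0$.

For $j=1,2$ let $\mathscr G_j=\mathscr E_j^\vee(-2)$ and let $e_j$ be its rank, so that $e_1\ge2$ and $e_2\ge3$. We have $c_1(\mathscr G_j)=d-2-(r-3)=b$. Since $\mathscr T_j$ has finite length, dualizing as in \cite{N} gives:
\begin{equation}\label{eq:G}
0\to\mathscr A_j^\vee(-2)\to\mathscr G_j\to\pi_*\omega_X(2)\to0.
\end{equation}
There are natural maps:
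\begin{equation}\label{eq:wedge}
\Lambda^{e_1}\mathscr G_1\to\fa_1(b),\qquad\Lambda^{e_2-1}\mathscr G_2\to\mathscr E_2(b+2).
\end{equation}
The second exists because $\mathscr E_2$ is reflexive. For the first, note that $X$ is Cohen--Macaulay, so locally there is a resolution $0\to\OO^m\to\mathscr A_1\oplus\OO^n\to\pi_*\OO_X\to0$. Its component $\varphi\colon\OO^m\to\OO^n$ has kernel $\mathscr E_1$ and cokernel $\mathscr T_1$. Hence $\mathscr E_1^\vee=\operatorname{coker}\varphi^\vee$, and the image of $\Lambda^{e_1}\mathscr G_1\to\det\mathscr G_1$ is given by the maximal minors of $\varphi$. Both maps in \eqref{eq:wedge} are isomorphisms outside a finite set. So they are surjective on $H^1$ in every twist.

Let $\mathscr M_j$ be the kernel of the evaluation $\mathscr A_{j,C}\to\OO_C$. It has as a basis the monomials of degrees $1,\dots,j$ in $\zeta_i=\mathbf z_i-z_i$. Define $\mathscr N_j$ by:
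\begin{equation}\label{eq:N}
0\to\mathscr N_j\to\mathscr G_{j,C}\to\omega_C(1)\to0.
\end{equation}
Then:
\begin{equation}\label{eq:det}
(\det\mathscr N_j)(1)\cong\omega_C^{-1}(b)\cong\OO_C(4-r)(D).
\end{equation}

\begin{lemma}\label{L:N}
The bundle $\mathscr N_j$ is obtained from $\mathscr M_j^\vee(-2)$ by allowing, at each $a\in D$, a simple pole whose polar part is proportional to the evaluation at $a'$. Moreover, there is a surjection $\mathscr N_2\to\mathscr N_1$ whose kernel is a trivial bundle.
\end{lemma}
\begin{proof}
In the completion at a node we have $\pi_*\OO_X=\OO/(w_1)\oplus\OO/(w_2)$, where $x_0,w_1,w_2$ are local coordinates. Choose a basis $\epsilon_1,\epsilon_2,\dots$ of $\mathscr A_j$ such that $\epsilon_1,\epsilon_2$ map to the two idempotents and the others map to zero. Then $\mathscr E_j^\vee$ has the basis $\epsilon_1^*/w_1,\epsilon_2^*/w_2,\epsilon_3^*,\dots$. On the branch $w_1=0$ of $C$, the first element maps to a generator of $\omega_C(1)$ and the others generate $\mathscr N_j$. On the same branch $\mathscr M_j^\vee$ has the basis $\epsilon_2^*,\epsilon_3^*,\dots$, and $\epsilon_2^*$ gives the evaluation at $a'$. At smooth points of $\overline C$ the computation is the same with $w_2=1$.

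The last assertion follows by dualizing $0\to\mathscr E_1\to\mathscr E_2\to\mathscr A_2/\mathscr A_1\to0$, which is exact near $P$.
\end{proof}

For the rest of this section fix $q$ with $H^1\omega_X(q)=0$, taking $q=1$ if $H^1\OO_X(-1)=0$. The trace $F_{q*}\omega_X\to\omega_X$ is surjective on the smooth locus of $X$. Let $\mathscr K$ be its kernel. Let $\mathscr G_j^+$ be the pullback of the extension \eqref{eq:G} along the trace. The map $\mathscr G_j^+\to\mathscr G_j$ has kernel $\pi_*\mathscr K(2)$, and it is surjective outside a finite set disjoint from $P$.

\begin{lemma}\label{L:plus}
The sheaf $\mathscr G_j^+$ is $0$-regular.
\end{lemma}
\begin{proof}
We follow \cite[Lemma~2.1]{L}. First, $H^1\mathscr G_j^+(-1)\subset H^1\omega_X(q)=0$. Next, the connecting map $H^2(F_{q*}\omega_X)(-t)\to H^3\mathscr A_j^\vee(-4-t)$ is dual to the composite:
\[
H^0\mathscr A_j(t)\to H^0\OO_X(t)\to H^0(F_{q*}\OO_X)(t).
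\]
This is bijective for $t=0$, so $H^2\mathscr G_j^+(-2)=0$. It is injective for $t=1$, so $H^3\mathscr G_j^+(-3)=0$.
\end{proof}

The sheaf $\mathscr Q=\mathscr Hom(\mathscr K,\omega_X)$ is torsion free, and on the smooth locus it is the bundle $F_{q*}\OO_X/\OO_X$. For every coherent sheaf $\mathscr F$ on $X$ we have:
\begin{equation}\label{eq:restr}
\Hom(\mathscr F_C,\mathscr Q_C)=0\quad\Longrightarrow\quad H^2(\mathscr K\otimes\mathscr F)(t)=0\ \text{ for all }t\ge0.
\end{equation}
Indeed, the last group is dual to $\Hom(\mathscr F,\mathscr Q(-t))$. A nonzero element, divided by the largest possible power of $x_0$, restricts to a nonzero map $\mathscr F_C\to\mathscr Q_C(-t')$ with $t'\ge0$, and $\mathscr Q_C(-t')$ embeds in $\mathscr Q_C$.

\begin{lemma}\label{L:Q}
Suppose that $H^1\OO_X(-1)\ne0$. Then $g>d$, the curve $C'$ lies on no quadric, and every nonzero subsheaf of $\mathscr Q_C$ has slope at most $g-1$.
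\end{lemma}
\begin{proof}
We have $(F_{q*}\OO_X)_C=F_{q*}\OO_{qC}$. So $\mathscr Q_C$ has a filtration whose factors are:
\[
F_{q*}(\OO_C(-i))\quad(0<i<q),\qquad F^l_*(F_*\OO_C/\OO_C)\quad(p^l<q).
\]
Recall that $F_*\OO_C/\OO_C\subset F_*\omega_C$. If $g\le d$, then $\deg\omega_C<pd$, so no factor has sections after twisting by $\OO_C(-1)$. Then $H^2\mathscr K(1)=0$ by \eqref{eq:restr}, and the trace gives $H^1\omega_X(1)=0$. This contradicts the hypothesis, so $g>d$.

The bundle $F_*\OO_C/\OO_C$ is stable of slope $g-1$ by \cite{J}, and $F_*$ preserves semistability on $C$ by \cite[Theorem~2.2]{Su}. So all the factors are semistable. They have $\chi\le0$, which proves the assertion on slopes.

Suppose that $C'$ lies on a quadric. A smooth nondegenerate curve of positive genus on a quadric surface is linearly normal. So $r=4$ and $H^1\mathscr I_C(1)=0$. As $H^1\mathscr I_X=0$, we get $H^1\mathscr I_X(1)=0$. Hence the quadric lifts to an integral quadric threefold $W\supset X$.

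The class group of $W$ shows that, up to a twist, $\mathscr I_{X|W}$ is isomorphic to $\OO_W$, or to the ideal of a plane $\Pi$, or, if $W$ is a cone over $\PP^1\times\PP^1$, to $\OO_W(-l\Pi)$ with $l\ge2$. In the last case it has depth $2$ at the vertex, because $H^1\OO_{\PP^1\times\PP^1}(-l,0)\ne0$. This is impossible, since $X$ is Cohen--Macaulay. In the other cases $H^2\mathscr I_{X|W}(-1)=0$. So $H^1\OO_X(-1)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:red}
Suppose that $H^1\OO_X(-1)\ne0$. Then:
\begin{enumerate}
\item every nonzero quotient bundle of $\mathscr N_1$ has slope at least $-2$;
\item if $i\ge1$ and $\Hom((\Lambda^i\mathscr N_j)(1),\mathscr Q_C)=0$, then $H^1(\Lambda^{i+1}\mathscr G_j)(t)=0$ for all $t\ge-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:plus} the bundle $\mathscr G_1|_P$ is globally generated, and \eqref{eq:G} gives $H^0(\mathscr G_1|_P)=H^0\omega_C(1)$. So $\mathscr N_1$ is a quotient of the kernel $M$ of $H^0\omega_C(1)\otimes\OO_C\to\omega_C(1)$.

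A general line bundle $\eta$ of degree $g+1$ is a nonspecial base point free pencil, and $H^1(\omega_C(1)\otimes\eta^{-1})=0$. The pencil trick gives $H^1(M\otimes\eta)=0$. So $\chi(\mathscr F\otimes\eta)\ge0$ for every quotient $\mathscr F$ of $M$, and this is (1).

We can write $\eta=\omega_C(1)(-\sum y_n)$ with $g+d-3$ general points $y_n$. As in \cite{GLP}, there is an exact sequence:
\[
0\to\eta^{-1}\to M\to\bigoplus\OO_C(-y_n)\to0.
\]
Hence for $l\le r-3$ the bundle $\Lambda^lM\otimes\omega_C(2)$ is filtered by line bundles of degree at least $g-2+2d-l>g-1$. By Lemma~\ref{L:Q} it has no nonzero map to $\mathscr Q_C$. As $\mathscr N_1$ has rank $r-3$, Lemma~\ref{L:N} gives, for $j=1,2$ and all $l\ge0$:
\[
\Hom(\Lambda^l\mathscr N_j\otimes\omega_C(2),\mathscr Q_C)=0.
\]
So \eqref{eq:N} and the hypothesis of (2) imply that $\Hom((\Lambda^i\mathscr G_{j,C})(1),\mathscr Q_C)=0$.

The kernel of the surjection $\Lambda^i\mathscr G^+_{j,C}\to\Lambda^i\mathscr G_{j,C}$ is a quotient of a sum of copies of $(\pi_*\mathscr K(2))_C$, because $\mathscr G_j^+$ is globally generated. Modulo torsion we have $(\pi_*\mathscr K(3))_C=\mathscr Q_C^\vee\otimes\omega_C(2)$. The quotients of this bundle have slope at least $g-1+2d$, so it has no nonzero map to $\mathscr Q_C$. Therefore $\Hom((\Lambda^i\mathscr G^+_{j,C})(1),\mathscr Q_C)=0$. By \eqref{eq:restr} and the projection formula:
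\[
H^2\bigl(\pi_*\mathscr K(2)\otimes\Lambda^i\mathscr G_j^+\bigr)(t)=0\quad\text{for }t\ge-1.
\]
Finally, the complex
\[
\pi_*\mathscr K(2)\otimes\Lambda^i\mathscr G_j^+\to\Lambda^{i+1}\mathscr G_j^+\to\Lambda^{i+1}\mathscr G_j\to0
\]
is exact outside a finite set, and its first term is supported on a surface. So (2) follows from Lemmas~\ref{L:ext} and~\ref{L:plus}.
\end{proof}

The next theorem holds whether or not $H^1\OO_X(-1)$ vanishes.

\begin{theorem}\label{T:van}
We have:
\begin{enumerate}
\item $H^1\fa_1(b-1)=0$, so that $\fa_1$ is $b$-regular;
\item $H^1\mathscr E_2(m)=0$ for all $m\ge b+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $H^1\OO_X(-1)=0$, then $\mathscr G_j^+=\mathscr G_j$, and we conclude by \eqref{eq:wedge} and Lemmas~\ref{L:ext} and~\ref{L:plus}. So assume that $H^1\OO_X(-1)\ne0$. By Lemma~\ref{L:Q} the results of Section~2 apply to $C$.

By \eqref{eq:det} and Lemma~\ref{L:num} the line bundle $(\det\mathscr N_1)(1)$ has degree greater than $g-1$. So (1) follows from Lemma~\ref{L:red} with $i=e_1-1$ and from \eqref{eq:wedge}.

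For (2) we take $i=e_2-2$. By \eqref{eq:det} we must show that $\mathscr N_2(r-4)(-D)\otimes\mathscr Q_C$ has no nonzero section. Suppose that $f$ is one. We can take $f$ defined over $K$, since the bundle is; note that $\mathscr Q$ is obtained by base change from the perfect field $k_0$. By Lemma~\ref{L:N} we have $\mathscr N_2(-D)\subset\mathscr M_2^\vee(-2)$. So $f$ is determined by its values on the $\zeta_i$ and on the $\zeta_i\zeta_l$:
\[
f_i\in H^0\mathscr Q_C(r-5),\qquad f_{il}\in H^0\mathscr Q_C(r-4).
\]
Moreover, for each $a\in D$ there is a vector $c_a$ in the fibre of $\mathscr Q_C$ such that:
\begin{equation}\label{eq:nodes}
f_i(a)=v_ic_a,\qquad f_{il}(a)=v_iv_lc_a,\qquad\text{where }v_i=z_i(a')-z_i(a).
\end{equation}

If $f_1$ vanishes at one point of $D$, it vanishes at all of them by conjugacy. As $v_1\ne0$, all the components of $f$ then vanish on $D$. A nonzero component gives a subsheaf of $\mathscr Q_C$ of rank $1$ and degree at least $\deg D-(r-4)d>g-1$, which is impossible. So $f_1$ has no zero on $D$.

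The exterior product of $f_1$ with any other component vanishes on $D$. If it were nonzero, $\mathscr Q_C$ would have a subbundle of rank $2$ and degree at least $\deg D-(2r-9)d>2(g-1)$. So all the components take values in one line subbundle $L\subset\mathscr Q_C$, and $\deg L\le g-1$.

By \eqref{eq:nodes} the section $f_{11}f_i-f_{1i}f_1$ of $L^2(2r-9)$ vanishes on $D$, so it is zero by Lemma~\ref{L:num}. Put $\psi=f_{11}/f_1$. This rational section of $\OO_C(1)$ is regular on $D$, and $\psi(a)=v_1$. Since $\psi f_i=f_{1i}$ for all $i$, its polar divisor is contained in the divisor $Z'$ of common zeros of $f_1,\dots,f_{r-3}$.

These sections define a line subbundle:
\[
\mathscr S=L^{-1}(4-r)(Z')\subset\mathscr M_1^\vee(-2)=\OO_C(-1)^{r-3},
\]
whose fibre at $a\in D$ is spanned by the evaluation at $a'$. By Lemma~\ref{L:N} we have $\mathscr N_1/\mathscr S(D)\cong\OO_C(-1)^{r-3}/\mathscr S$. This bundle has rank $r-4$ and degree $\deg L-d-\deg Z'$. So Lemma~\ref{L:red}(1) gives:
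\[
\deg Z'\le g-1-d+2(r-4),
\]
which contradicts Proposition~\ref{P:poles}.
\end{proof}

\begin{remark}\label{R}
The proof of Theorem~\ref{T:van}(1) uses neither Proposition~\ref{P:poles} nor the conjugacy of the points of $D$. It applies in any coordinates such that $C$ is smooth, $(x_1:x_2:x_3:z_1)$ embeds $C$, and $(x_1:x_2:x_3)$ is a birational morphism onto a nodal curve of degree $d$.
\end{remark}

\section{Regularity bounds}

We keep the notation of Section~4. It remains to deal with the finitely many fibres of $\pi$ on which quadrics do not give all functions.

\begin{proposition}\label{P:high}
For all $j\ge3$ and $t\ge b-j$ we have $H^1\fa_j(t)=0$.
\end{proposition}
\begin{proof}
We can assume that $\mathscr T_j\ne0$. Let $(R,\fm)$ be the local ring of a point of its support, and let $Y$ be the normalized blow-up of $\fa_1\fa_j\Fitt_1(\mathscr T_j)R$. Define $A$ and $B$ as in Proposition~\ref{P:BS}, for the stalk of $\mathscr T_j$.

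Let $V$ be the valuation ring of an exceptional prime divisor of $Y$, with uniformizer $\varpi$. Put:
\[
T_i=\mathscr T_i\otimes V,\qquad n_i(l)=\dim\varpi^lT_i/\varpi^{l+1}T_i\quad(l\ge0).
\]
The order of $\fa_i$ along this divisor is $\sum_ln_i(l)$. The coefficient of $B$ is the least $l$ with $\varpi^lT_j=0$, that is, the number of $l$ with $n_j(l)>0$.

We claim that $n_{i+1}(l)<n_i(l)$ whenever $n_i(l)>0$. The $V$-algebra $S=\pi_*\OO_X\otimes V$ is generated by $z_1,\dots,z_{r-3}$, where we set $x_0=1$. Let $S_i\subset S$ be the span of the monomials of degree at most $i$, so that $T_i=S/S_i$. Let $W_i$ be the image of $S_i\cap\varpi^lS$ in $\varpi^lS/\varpi^{l+1}S$. Then $W_i$ has codimension $n_i(l)$ and contains $\varpi^l$. Moreover $W_{i+1}$ contains $W_i$ and all the $z_nW_i$. If $W_{i+1}=W_i$, then $W_i$ is an $S$-submodule that contains a generator, so $n_i(l)=0$. This proves the claim.

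The number $n_1(0)$ is the minimal number of generators of the stalk of $\mathscr T_1$, so $\fa_1R\subset\fm^{n_1(0)}$. By Theorem~\ref{T:van} the sheaf $\fa_1(b)$ is globally generated. Hence $n_1(l)\le n_1(0)\le b$. If $n_j(l)>0$, we get:
\[
n_j(l)+2\le n_1(l)-(j-3)\le\theta\,n_1(l),\qquad\text{where }\theta=1-\frac{j-3}b.
\]
In particular $\theta>0$. Summing over these $l$, we find that the coefficient of $A+2B$ is at most $\theta$ times the order of $\fa_1$. So $\fa_1^{\lceil\theta q\rceil}\OO_Y\subset\OO_Y(-q(A+2B))$ for all $q$.

Applying Proposition~\ref{P:BS} at each point of the support of $\mathscr T_j$, we obtain an integer $N$ with $\fa_1^{\lceil\theta q\rceil+N}\subset\fa_j^{[q]}$ for all $q$. As $\theta b=b-j+3$, the statement follows from Proposition~\ref{P:global}.
\end{proof}

The problem is now reduced to one cohomology group.

\begin{proposition}\label{P:crit}
If $m\ge b+1$ and $H^1\fa_2(m-3)=0$, then $\reg X\le m+1$.
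\end{proposition}
\begin{proof}
We show by induction on $j\ge2$ that $H^0\mathscr A_j(m)\to H^0\mathscr B_j(m)$ is surjective. For $j=2$ this is Theorem~\ref{T:van}(2). The sheaf $\mathscr B_{j+1}/\mathscr B_j$ is contained in $\mathscr T_j$, so it is killed by $\fa_j$. It is therefore a quotient of $(\mathscr A_{j+1}/\mathscr A_j)\otimes\OO/\fa_j$, which has finite length. We have $H^1\fa_j(m-j-1)=0$, by hypothesis if $j=2$ and by Proposition~\ref{P:high} if $j\ge3$. So $H^0(\mathscr A_{j+1}/\mathscr A_j)(m)\to H^0(\mathscr B_{j+1}/\mathscr B_j)(m)$ is surjective, which gives the inductive step.

For $j\gg0$ we have $\mathscr B_j=\pi_*\OO_X$, and so $H^1\mathscr I_X(m)=0$. By \cite[Theorem~1.1]{GLP} the curve $C\subset\PP^{r-1}$ is $(b+2)$-regular. The restriction sequence and Serre vanishing then give $H^i\mathscr I_X(t)=0$ for $i\ge2$ and $t\ge b+2-i$.
\end{proof}

Our first bound is an immediate consequence.

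\begin{theorem}\label{T:normal}
Let $X\subset\PP^r$, $r\ge4$, be an integral nondegenerate normal surface of degree $d$ in characteristic $p>0$. Then $\reg X\le d-r+4$.
\end{theorem}
\begin{proof}
Since $\fa_1\subset\fa_2$, Theorem~\ref{T:van}(1) gives $H^1\fa_2(b-1)=0$. Apply Proposition~\ref{P:crit} with $m=b+2$.
\end{proof}

A surface in $\PP^3$ has regularity equal to its degree. So we get:

\begin{corollary}\label{C}
Every integral normal projective surface $X$ in characteristic $p>0$ satisfies $\reg X\le\deg X$.
\end{corollary}

To gain one more unit for smooth surfaces we use a variant of a lemma of Gruson and Peskine \cite{GP} on the Fitting ideals of an algebra with one generator.

\begin{lemma}\label{L:Fitt}
If $X$ is smooth, then $\Fitt_1\mathscr T_1\subset\fa_2$.
\end{lemma}
\begin{proof}
The vanishing of $d\pi$ at a given point of $X$ is a condition of codimension $6$ on the centre of projection. So for our general centre $d\pi$ vanishes nowhere, and all the fibres of $\pi$ are curvilinear.

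We pass to the stalks at a point of the support of $\mathscr T_1$, with local ring $(R,\fm)$, and we write $S=\pi_*\OO_X$. For $w\in S$ put $\mathfrak f(w)=\Fitt_0(S/(\mathscr B_1+Rw))$. This ideal is generated by $\fa_1$ and by minors that depend linearly on $w$ modulo $\fa_1$. The sum of all the $\mathfrak f(w)$ is $\Fitt_1\mathscr T_1$. So the elements $w$ with $\mathfrak f(w)\subset\fa_2$ form a submodule $S'\subset S$, and we must show that $S'=S$.

Let $v\in\mathscr B_1$ be a unit of $S$. Multiplication by $v$ identifies $S/(\mathscr B_1+Rv^{-1})$ with $S/(v\mathscr B_1+R)$, which surjects onto $\mathscr T_2$. Hence $v^{-1}\in S'$. Since the fibre is curvilinear, the $k$-algebra $S/\fm S$ is generated by a general linear combination $\ell$ of the $z_i$. So it is spanned by the elements $(\ell-c)^{-1}$, for general $c\in k$. By Nakayama's lemma $S'=S$.
\end{proof}

\begin{theorem}\label{T:smooth}
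Let $X\subset\PP^r$, $r\ge4$, be a smooth connected nondegenerate surface of degree $d$ in characteristic $p>0$. Then $\reg X\le d-r+3$ in each of these cases:
\begin{enumerate}
\item $p$ does not divide $d-r+3$;
\item $X$ is not linearly normal;
\item $H^1\OO_X=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{P:crit} it is enough to show that $H^1\fa_2(b-2)=0$.

(1) A derivative of a determinant is a combination of its submaximal minors. So derivations map $\fa_1$ into $\Fitt_1\mathscr T_1$, which lies in $\fa_2$ by Lemma~\ref{L:Fitt}. As $p\nmid b+2$, we conclude by Theorem~\ref{T:van}(1) and Lemma~\ref{L:der}.

(2) Take $w\in H^0\OO_X(1)$ which is not the restriction of a linear form. Using $w$ as a further coordinate, we embed $X$ nondegenerately in $\PP^{r+1}$. The map $\pi$ is unchanged, $b$ is replaced by $b-1$, and $\mathscr T_1$ is replaced by its quotient $\mathscr T'$ by the subsheaf generated by $w$. By Remark~\ref{R} we have $H^1(\Fitt_0\mathscr T')(b-2)=0$. This suffices, because $\Fitt_0\mathscr T'\subset\Fitt_1\mathscr T_1\subset\fa_2$.

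(3) By (2) we can assume that $X$ is linearly normal. We have $H^1\OO_X(-1)\subset H^1\OO_X=0$, so $\mathscr G_1$ is $0$-regular and hence globally generated. Every nonzero map $\mathscr G_1\to\OO$ therefore splits. So $\mathscr G_1=\OO^n\oplus\mathscr G'$ with $\Hom(\mathscr G',\OO)=0$, that is, with $H^3\mathscr G'(-4)=0$.

As in \cite[Lemma~2.1]{K2}, the sequence \eqref{eq:G} shows that $H^1\mathscr G_1(-2)\subset H^1\omega_X=0$. It also shows that $H^2\mathscr G_1(-3)$ is dual to the cokernel of $H^0\mathscr A_1(1)\to H^0\OO_X(1)$, which is zero. Thus $\mathscr G'(-1)$ is $0$-regular.

If $\mathscr G'=0$, then $\fa_1=\fa_2=\OO$ and we are done. Otherwise let $e\ge1$ be the rank of $\mathscr G'$. Lemma~\ref{L:ext}, applied to $\mathscr G'(-1)$ with $t=e-2$, gives $H^1(\Lambda^e\mathscr G')(-2)=0$. By \eqref{eq:wedge} we get $H^1\fa_1(b-2)=0$, and so $H^1\fa_2(b-2)=0$.
\end{proof}

We close with two examples. The first shows that the bound of Theorem~\ref{T:smooth} cannot be lowered, and the second that long fibres occur.

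\begin{example}\label{ex:sharp}
This construction is classical. Let $d\ge r\ge5$, and let $C_0\subset\PP^{r-2}$ be the smooth rational curve parametrized by:
\[
(1:t:\dots:t^{r-4}:t^{d-2}:t^{d-1}).
\]
The first $r-3$ coordinates define a line that meets $C_0$ in a scheme of length $d-r+3$. Place $\PP^{r-2}$ and a disjoint line in $\PP^r$, and join corresponding points of $C_0$ and of that line. We get a smooth rational scroll $X$ of degree $d$ with $X\cap\PP^{r-2}=C_0$. It has a $(d-r+3)$-secant line not contained in it, and $H^1\OO_X=0$. So $\reg X=d-r+3$ in every characteristic.
\end{example}

\begin{example}\label{ex:long}
Let $c_0,\dots,c_4\in k$ be distinct. The surface $X\subset\PP^4$ given by:
\[
\sum y_i^{q+1}=\sum c_iy_i^{q+1}=0
\]
is smooth. A general point $o\in\PP^4$ lies on a member $\sum\lambda_iy_i^{q+1}=0$ of this pencil. The line joining $o$ to a point $v$ is contained in that member if:
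\[
\sum\lambda_io_i^qv_i=\sum\lambda_io_iv_i^q=\sum\lambda_iv_i^{q+1}=0.
\]
These three equations have a solution in any hyperplane not through $o$. The resulting line meets $X$ in a scheme of length $q+1$. So for the projection from $o$ we have $\mathscr T_j\ne0$ for all $j<q$.
\end{example}

\end{document}
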